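\documentclass[10pt,amsmath,amssymb]{revtex4}

\begin{document}

\title{Spherically Symmetric Inflation from a Single Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent {\bf Abstract $-$ }We prove that a spherically symmetric massive free scalar field, coupled to general relativity, needs no homogeneous patch in order to inflate. Take a ball containing no outer trapped sphere, and let $\Phi$ be the field at its boundary in Planck units. If the boundary radius is at least $(1-\Delta/\Phi)^{-1}$ Hubble radii, then either slow-roll inflation lasts for at least $\Phi(\Phi-2\Delta)/4$ e-folds, or a naked singularity forms at the centre. Here $\Delta$ is an explicit logarithm of $\Phi$ and of the size of the derivatives near the boundary, and we assume $\Phi\ge\max(10^4,5\Delta)$. The interior is otherwise arbitrary. For large $\Phi$ the threshold tends to one horizon, which is optimal, and the number of e-folds is asymptotic to that of the homogeneous model. An explicit condition on the data excludes the naked singularity.
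\end{abstract}

\maketitle

\section{Introduction}

Inflation \cite{guth,linde} was proposed in order to explain two features which the Standard Cosmological Model has to put in by hand: the near flatness of space, and the similarity of regions that were never in causal contact during a decelerated expansion. A long enough accelerated phase accounts for both, provided that it gets under way. If it can begin only in a large region which is already smooth, then homogeneity has been assumed rather than explained. The chaotic scenario \cite{linde} rests on the expectation that one domain of Hubble size with a large field is enough.

Several studies of spherically symmetric models reached a more pessimistic conclusion. Goldwirth and Piran \cite{piran} found numerically that the field must be suitable for inflation over several horizons, and Calzetta and Sakellariadou \cite{calzetta} gave an analytical argument to the same effect. Perez and Pinto-Neto \cite{perez} extended that argument to arbitrary field profiles. They asked that the potential dominate on the initial slice, and obtained ${\cal D}>\Phi/(\sqrt2H)$ for the scale of the inhomogeneity. This gives $11.83$ horizons for the smallest field allowing 70 e-folds, and more for larger fields. Causality arguments also point to a region larger than the horizon \cite{vachaspati}.

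Later simulations showed that large field inflation often survives strong gradients and the formation of black holes \cite{east}, although it is disputed how generic their data are \cite{garfinkle}. The most recent spherical simulations \cite{brady} find a threshold of $2$ to $2.5$ Hubble radii for the width of a Gaussian profile. The available theorems have restrictive hypotheses. They require data close to de Sitter space \cite{ringstrom,alho}, or a cosmological horizon which is assumed to settle down \cite{costa}, or compact slices with a positive potential varying by less than a factor $3/2$ \cite{senatore}. None of them covers a finite patch of large data with the potential $m^2\phi^2/2$.

In this letter we determine the threshold for this potential in the limit of large fields. It is one horizon, and what matters is the value of the field on a single sphere. We use the full nonlinear equations, with no restriction to vanishing kinetic energy or to vanishing Weyl curvature. Inside the sphere the field may pass through the minimum of the potential, and it may collapse to a black hole. This is possible because we follow the ingoing light cone of the sphere instead of the centre, and we use only estimates that hold whatever radiation comes out of the interior.

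Section II sets up the equations and section III the initial conditions. Section IV derives the conditions for inflation, which are collected in a theorem near its end. Section V contains our conclusions.

\section{The model}

We use units $8\pi G=1$, so that the field of Ref.~\cite{perez} is $\sqrt2$ times ours, and we set
\[
V=\tfrac12m^2\phi^2,\qquad H(\phi)=m\phi/\sqrt6 .
\]
The metric is $ds^2=-\Omega^2du\,dv+r^2d\omega^2$, where $d\omega^2$ is the unit sphere. Outgoing rays have constant $u$, ingoing rays have constant $v$, and the centre is $u=v$. The field equations give
\begin{gather}
\partial_u\frac{r_u}{\Omega^2}=-\frac{r\phi_u^2}{2\Omega^2},\qquad
\partial_v\frac{r_v}{\Omega^2}=-\frac{r\phi_v^2}{2\Omega^2},\label{ray}\\
\partial_u(rr_v)=\tfrac14\Omega^2(r^2V-1),\qquad
r\phi_{uv}+r_u\phi_v+r_v\phi_u=-\tfrac14\Omega^2m^2r\phi .\label{wave}
\end{gather}
Let $F=4r_ur_v/\Omega^2$. Then $r(1+F)/2$ is the Misner--Sharp mass, $F=-1$ at the centre, and
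\begin{equation}
d(rF)=(r^2V-1)\,dr-\frac{2r^2}{\Omega^2}\left(r_u\phi_v^2\,dv+r_v\phi_u^2\,du\right).\label{mass}
\end{equation}

A sphere is anti-trapped if $r_u>0$ and $r_v>0$. Consider a region of such spheres in which $\phi>0$ and $r^2V>3$. There we differentiate along light rays with respect to $\ln r$, writing $D_u=(r/r_u)\partial_u$ and $D_v=(r/r_v)\partial_v$, and we define
\begin{gather*}
x=\frac{F}{r^2V-1},\qquad \nu=\frac{2}{r^2V-1},\qquad \gamma=\frac{2+\nu}{\phi},\qquad
\kappa=3+\nu-\frac{\gamma^2}{2},\\
\varepsilon=\gamma\Big(\gamma-\frac1\phi\Big),\qquad P=D_v\phi+\gamma,\qquad Q=D_u\phi+\gamma,\qquad \mu=\kappa+\frac{P^2}{2}.
\end{gather*}
Note that $0<\nu<1$ and $\gamma^2/2\le\varepsilon<\gamma^2$. Slow roll corresponds to $x\approx1/3$ and $P\approx Q\approx0$. Eqs.~(\ref{wave}) and (\ref{mass}) become
\begin{gather}
D_ux=1-x\left(\kappa+\tfrac12Q^2\right),\qquad D_vx=1-\mu x,\label{xeq}\\
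D_uP=P-P/x-(1+\varepsilon)Q+\gamma(\varepsilon-\nu),\label{Peq}
\end{gather}
where we used $D\gamma=-\varepsilon D\phi-\gamma\nu$, valid for both $D=D_u$ and $D=D_v$.

Along an ingoing ray, let $s$ and $\tau$ be the increases of $\ln r$ and of $\ln(rr_v)$ since the initial slice. Then Eqs.~(\ref{ray}) and (\ref{wave}) give
\begin{equation}
s_u=x\tau_u,\qquad \tau_u=\frac{\Omega^2(r^2V-1)}{4rr_v},\qquad D_v\ln\tau_u=\mu-2,\qquad D_v\ln s_u=\frac1x-2 .\label{tau}
\end{equation}
Along an outgoing ray we measure length with $d\lambda=r_v\,dv/r$. If the subscript $0$ denotes values on the initial slice at the same $v$, then
\begin{equation}
d\lambda=e^{\tau-2s}\,d\lambda_0 .\label{length}
\end{equation}

\section{Initial Conditions}

Let $\Sigma$ be a closed ball with a regular centre in a smooth spherically symmetric initial data set. We choose coordinates in which $\Sigma$ is $u=-v$, $0\le v\le v_2$, and we work in its domain of dependence in the maximal development. Its boundary sphere $S$ has areal radius $R$ and field value $\Phi$. We write $H_0=H(\Phi)$, and we call $C$ the ingoing light cone $v=v_2$ of $S$. On $\Sigma$, let $\ell$ be the proper radial distance, $\partial_n$ the future normal derivative, and $\theta_\pm=2(\partial_nr\pm\partial_\ell r)/r$ the null expansions. We make three assumptions.

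(i) There is no outer trapped or marginally outer trapped sphere: $\theta_+>0$ on $\Sigma$.

(ii) For some $B\ge1$, on the layer of proper thickness $1/(BH_0)$ adjoining $S$,
\[
B^{-1}H_0\le\theta_+\le BH_0,\qquad |\theta_-|\le BH_0,\qquad |\partial_n\phi|+|\partial_\ell\phi|\le BH_0 .
\]

(iii) With $\Delta=200\ln(B\Phi)$,
\begin{equation}
\Phi\ge\max(10^4,5\Delta),\qquad R\ge\frac{1}{(1-\Delta/\Phi)\,H_0}.\label{size}
\end{equation}

Assumption (i) says that the ball is not already collapsing. Assumption (ii) only defines $B$, since it holds for some $B$ whenever (i) does. Assumption (iii) allows $B$ to be exponentially large in $\Phi$.

Consistent Cauchy data exist for every smooth profile $\phi(r)$ with $\phi(0)\neq0$. Take a flat slice with $\partial_n\phi=0$ and energy density $\rho=V+(\partial_r\phi)^2/2$. Give it tangential expansion rate $a$ and radial expansion rate $\partial_r(ra)$, where
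\begin{equation}
r^3a^2=\int_0^r\rho\,r^2dr,\qquad a>0 .\label{flat}
\end{equation}
This is the familiar marginally bound Lema\^itre--Tolman solution of the constraints. It has $\theta_\pm=2(a\pm1/r)$, so (i) always holds.

From now on we put
\[
A=B\Phi,\qquad L=\ln A>9,\qquad k=4L .
\]
We shall use only the thinner layer $v_1\le v\le v_2$ of proper thickness $A^{-7}/H_0$. On it, $|\phi-\Phi|$ and $|\ln(r/R)|$ are at most $BA^{-7}\le1/\Phi$. On $\Sigma$ one has $F=r^2\theta_+\theta_-/4$, $D_v\phi=2(\partial_n\phi+\partial_\ell\phi)/\theta_+$ and $d\lambda_0=\theta_+d\ell/4$. Hence $x_0\le B^2$ and $|P_0|\le3B^2$ on the thin layer. Setting $E=(1+2x)(2+P^2)$, we obtain
\begin{equation}
E_0\le33B^6\le A^6,\qquad \int d\lambda_0\ge A^{-8},\qquad \int E_0\,d\lambda_0<10^{-3},\label{data}
\end{equation}
where the integrals extend over the thin layer.

\section{Conditions for inflation}

\emph{Large spheres are anti-trapped.} With a cosmological constant, the area of a cosmological horizon cannot exceed its de Sitter value \cite{maeda}. We need a version of this bound which involves the field at one point only.

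\medskip
\noindent{\bf Lemma.} \emph{Assume (i). At any sphere where $r_v>0$ and $rH(\phi-2)>1$, one has $r_u>0$.}

\medskip
\noindent\emph{Proof.} Follow the outgoing ray through the sphere to the past. If it ends on $\Sigma$, continue along $\Sigma$ to the centre. Traversed outwards, this path has $dv>0$ and $du\le0$, and $r_v>0$ on all of it by (i) and Eq.~(\ref{ray}). Wherever $F\le0$ we therefore have $r_v\,dv>0$ and $r_u\,du\ge0$, and Eq.~(\ref{mass}) gives
\begin{equation}
dr>0,\qquad d(rF)\ge(r^2V-1)\,dr.\label{mono}
\end{equation}
Where $F=-y^2<0$, with $y>0$, the last term of Eq.~(\ref{mass}) is at least $y^2(r\,d\phi)^2/(2\,dr)$ by the Cauchy--Schwarz inequality. With a prime denoting $d/d\ln r$ along the path, it follows that
\begin{equation}
(y^2)'\le1-y^2-r^2V-\tfrac12y^2\phi'^2,\qquad (\phi+y)'\le\frac{3-y^2-r^2V}{2y}.\label{yeq}
\end{equation}
The second inequality comes from the first and from $\phi'-y\phi'^2/4\le1/y$.

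Consider a maximal interval on which $F<0$. It begins either at the centre or at a point with $F=0$, and in the latter case $r^2V\le1$ there by Eq.~(\ref{mono}). The mass $r(1+F)/2$ starts out nonnegative and does not decrease, so $y\le1$. Define
\[
t=mr/\sqrt6,\qquad \chi=\phi+y-2,\qquad K=1-y^2-t^2\max(\chi,0)^2 .
\]
If the interval begins with $F=0$, then $K\ge1-r^2V/3>0$ there. Near the centre, Eq.~(\ref{mono}) gives $1-y^2\ge t^2[\phi(0)^2+o(1)]$, while $\chi\to\phi(0)-1$, so $K\ge0$ in this case too.

If $K$ became negative, there would be a point with $K=0$, $\chi\ge0$ and right derivative $K'\le0$. At that point let $\Theta=3t^2(\phi^2-\chi^2)$. Since $\phi-\chi\ge1$, we have $\Theta\ge3t^2(2\chi+1)$. Also $r^2V=\Theta+3(1-y^2)$, so Eq.~(\ref{yeq}) gives $(y^2)'\le-\Theta-2t^2\chi^2$ and $\chi'\le y$. Therefore
\[
K'\ge\Theta-2t^2\chi y\ge3t^2>0,
\]
a contradiction. Thus $K\ge0$, which implies $rH(\phi-2)=t(\phi-2)\le1$ wherever $F<0$.

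This excludes $F<0$ at the given sphere. If $F=0$ there, then $r^2V>3$ and Eq.~(\ref{mono}) give $F<0$ just before it, which is excluded as well. Hence $F>0$. $\square$

\medskip
\emph{The continuity argument.} A subscript $C$ will denote the value on $C$ at the same $u$, so that $s_C=\ln(r_C/R)$. Let $\sigma=\ln(r_C/r)$. We call the \emph{band} the set of points with $v_1\le v\le v_2$ and $\sigma\le k$. Starting from $S$, we increase $u$ as long as $C$ exists and $\phi_C\ge\Delta$, and as long as on the band
\begin{equation}
r_v>0,\qquad rH(\phi-2)>1,\qquad 1000<\phi<2\Phi,\qquad \sigma_u>0\ \text{ where }\sigma=k .\label{boot}
\end{equation}
These conditions hold at $S$, and we shall show that they cannot be the first to fail.

By the Lemma the band is anti-trapped, so the equations of section II apply, with $1/\Phi<\gamma<0.003$ and $2.99<\kappa<4$. The last condition in (\ref{boot}) ensures that an ingoing ray lying in the band has been in it since it left $\Sigma$. Since $rr_v$ increases along such a ray, the first condition cannot fail.

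\medskip
\emph{Estimates along ingoing rays.} From $D_ux\le1-2.99x$ and $d\tau=ds/x$ we get
\begin{equation}
x\le B^2,\qquad x\le\frac1{2.99}+B^2e^{-2.99s},\qquad \tau\ge2.99s-\ln(1+3B^2)\ge2.99s-2L.\label{xup}
\end{equation}
Let a dot denote $d/d\tau$, and put $Y=xQ$. Then
\begin{equation}
\dot x=x-\kappa x^2-\tfrac12Y^2,\qquad \dot P=-(1-x)P-(1+\varepsilon)Y+x\gamma(\varepsilon-\nu).\label{dots}
\end{equation}
The function $Y$ describes the radiation coming from the interior, about which we know nothing. However, it enters $\dot E$ only through
\[
-(2+P^2)Y^2-2(1+\varepsilon)(1+2x)PY\le1.01(1+2x)^2 .
\]
The last term of $\dot P$ contributes at most $0.01(x+x^2)(1+P^2)$ to $\dot E$. Collecting all terms,
\[
\dot E+E\le(3.01+12.05x-7.91x^2)-(1-2.01x+1.97x^2)P^2<8 ,
\]
because the second bracket is positive. Hence
\begin{equation}
P^2\le6+E_0e^{-\tau}.\label{Pup}
\end{equation}
This damping is a form of the red-shift effect, which was exploited at black hole horizons in Ref.~\cite{price} and at cosmological horizons in Ref.~\cite{costa}.

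Eq.~(\ref{dots}) also bounds the total variation of the field. Indeed,
\[
|Y|\le\frac{Y^2}{2(1+x)}+\frac{1+x}2\le-\frac{d}{d\tau}\ln(1+x)+\frac1{4\kappa}+\frac{1+x}2 .
\]
Since $|Q|\,ds=|Y|\,d\tau$, integration gives
\begin{equation}
\int|D_u\phi|\,ds\le2L+0.59\,\tau+0.51\,s .\label{var}
\end{equation}

\medskip
\emph{Estimates across the band.} By Eqs.~(\ref{length}), (\ref{data}) and (\ref{Pup}), on any outgoing segment of the band of length $\lambda$,
\begin{equation}
\int P^2d\lambda\le6\lambda+10^{-3},\qquad 2.99\lambda\le\int\mu\,d\lambda\le7\lambda+10^{-3}.\label{across}
\end{equation}
There are three consequences. First, the field varies across the band by at most
\begin{equation}
0.003k+\sqrt{k(6k+10^{-3})}\le10L.\label{osc}
\end{equation}

Second, we can integrate $D_vx=1-\mu x$ from a positive initial value. At the outer end of the segment this gives
\begin{equation}
x\ge J\equiv\int_0^\lambda\exp\Big(-\int_0^{\lambda'}\mu\Big)d\lambda'\ge\frac{1-e^{-7\lambda}}{7.1},\label{xlow}
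\end{equation}
where $\lambda'$ is measured from that end. In particular, $x\ge1/8$ if $\lambda\ge1$.

Third, at a point with $\sigma=k$, Eq.~(\ref{tau}) gives
\[
\sigma_u=(s_u)_C-s_u\ge(\tau_u)_C\left(\tfrac18-B^2e^{-0.99k}\right)>0 .
\]
Thus the last condition in (\ref{boot}) cannot fail.

\medskip
\emph{The field on the cone.} In order to use Eq.~(\ref{var}) we must bound $\tau_C$. We distinguish three successive ranges of $u$.

For $u\le-v_1$ the outgoing rays start on the thin layer, where $\tau_u|du|\le V\,d\ell/\theta_+\le4BH_0\,d\ell$. As long as their starting points have $\sigma\le1$, Eqs.~(\ref{tau}) and (\ref{across}) show that $\tau_u$ grows by a factor less than $150$ between there and $C$. Hence $\tau_C\le600BA^{-7}$ and $s_C\le B^2\tau_C<10^{-3}$. The starting points therefore keep $\sigma<1$, and $\tau_C\le1$ throughout this range.

Next, while the ray $v=v_1$ is in the band, let $\delta=\sigma(u,v_1)$ and
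\[
Z=\int_{v_1}^{v_2}rr_v\,dv=\tfrac12r_C^2\left(1-e^{-2\delta}\right).
\]
Since $D_v\ln(r^2\tau_u)=\mu$, we have
\[
Z_u=\int r^2\tau_u\,d\lambda=(r^2\tau_u)_C\,J\ge\tfrac14(\tau_u)_C\,Z ,
\]
where $J$ is given by Eq.~(\ref{xlow}) with $\lambda=\delta$. At $u=-v_1$ we have $Z\ge R^2A^{-8}/2$ by Eq.~(\ref{data}), and always $Z\le r_C^2/2$. Therefore $\tau_C\le1+4(2s_C+8L)$.

Finally, after that ray has left the band, the band has width $k$, so $x_C\ge1/8$ and $d\tau_C\le8\,ds_C$.

In all three ranges, then,
\begin{equation}
\tau_C\le33L+8s_C,\qquad |\phi_C-\Phi|\le22L+5.3\,s_C ,\label{cone}
\end{equation}
where the second bound follows from Eq.~(\ref{var}). Adding Eq.~(\ref{osc}), we find on the band
\begin{equation}
|\phi-\Phi|\le150L=\tfrac34\Delta\qquad\text{for }s_C\le22L .\label{early}
\end{equation}
Also $r\ge R(1-1/\Phi)$ on the band, so $rH(\phi-2)\ge RH(\Phi-150L-3)>1$ by (iii), with a fixed margin. Thus none of the conditions (\ref{boot}) fails while $s_C\le22L$.

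\medskip
\emph{Relaxation to slow roll.} Every point of the band has $s\ge s_C-k-1$. If the ray $v=v_1$ is still in the band, Eqs.~(\ref{length}), (\ref{data}) and (\ref{xup}) give
\[
k\ge\delta\ge\exp\left[0.99(s_C-k-1)-10L\right],
\]
which is false for $s_C\ge16L$. From that time on the band has its full width $k$. Its points have $s\ge11L$ and $r\ge RA^{12}$, and hence
\[
x\le0.335,\qquad P^2\le7,\qquad \nu\le A^{-22}\le\gamma^{22}.
\]
Moreover, $x\ge1/8$ where $\sigma\le k-1$. By Eq.~(\ref{tau}), $s_u$ now increases towards $C$, so $\sigma$ does not decrease along ingoing rays. An ingoing ray in the region $\sigma\le k-1$ has therefore been there since $s_C=16L$.

We measure the deviation from slow roll by $\xi=3+\gamma^2/2-9x$. Eq.~(\ref{xeq}) gives
\begin{equation}
D_u\xi=-\kappa\xi+\tfrac92xQ^2-\gamma\varepsilon Q+w,\qquad
D_v\xi=-\kappa\xi+\tfrac92xP^2-\gamma\varepsilon P+w,\label{xi}
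\end{equation}
where $w=\gamma^2\varepsilon-\gamma^4/4+\nu(3-\gamma^2/2)$ lies between $\gamma^4/4$ and $\gamma^4$. Combining this with Eq.~(\ref{Peq}), we get
\[
(D_u+\kappa)(P^2-\xi)=-\Big[\Big(\frac2x-2-\kappa\Big)P^2+2(1+\varepsilon)PQ+\frac92xQ^2\Big]+2\gamma(\varepsilon-\nu)P+\gamma\varepsilon Q-w .
\]
Use $2(1+\varepsilon)|PQ|\le4xQ^2+0.251P^2/x$. For $1/8\le x\le0.335$ it shows that the square bracket is at least $(P^2+Q^2)/16$. The two linear terms are at most $(P^2+Q^2)/16+20\gamma^6$, and $20\gamma^6<w$. The right-hand side is therefore negative where $\sigma\le k-1$.

At $s_C=16L$ we have $P^2-\xi<8$. Once $s_C\ge22L$, the value of $s$ on each ray of this region has increased by at least $2L$. Since $8A^{-5.98}<\gamma^4$, we conclude that
\begin{equation}
P^2\le\xi+\gamma^4\qquad\text{for }s_C\ge22L,\ \sigma\le k-1 .\label{Pxi}
\end{equation}
Inserting this into the second of Eqs.~(\ref{xi}) gives
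\[
D_v\xi\le-1.39\,\xi+2.7\,\gamma^4 .
\]
We integrate outwards from $\sigma=k-1$, where $\xi<2$. By Eq.~(\ref{osc}) and $\phi_C\ge200L$, the quantity $\gamma^4$ changes by a factor less than $1.5$ across the band. Thus $\xi\le3\gamma^4+2e^{-1.39(k-2)}$ for $\sigma\le1$, and so
\begin{equation}
-\gamma^4\le\xi\le4\gamma^4,\qquad P^2\le5\gamma^4\qquad\text{for }s_C\ge22L,\ \sigma\le1 .\label{slow}
\end{equation}

Now consider a curve in this last region with tangent $\alpha D_u+(1-\alpha)D_v$, where $\alpha=1$ or $\alpha=1/2$. It is parametrized by $\ln r$. Eqs.~(\ref{xi}) and (\ref{slow}) give
\[
\frac{d\xi}{d\ln r}\ge1.4\,\alpha Q^2-12.2\,\gamma^4 .
\]
On an interval of length $n\le1$ in $\ln r$, on which $\bar\gamma$ is the maximum of $\gamma$, it follows that
\begin{equation}
\alpha\int Q^2\,d\ln r\le13\,\bar\gamma^4 .\label{Qint}
\end{equation}
Along the curve, $d\phi/d\ln r=-\gamma+\alpha Q+(1-\alpha)P$, and the last two terms integrate to at most $3.7\bar\gamma^2$ in absolute value. So the field changes by less than $0.004$, and $\gamma$ equals $2/\phi$ to relative accuracy $10^{-5}$ on the whole interval. The change $\delta\phi$ then satisfies
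\begin{equation}
\left|\delta\phi+2n/\phi\right|\le16/\phi^2 .\label{roll}
\end{equation}

Taking $\alpha=1$, we see that $\phi_C$ decreases in every e-fold after $s_C=22L$. Hence, on the band, $190L\le\phi\le\Phi+151L$. Also $r\ge RA^{18}$, so $rH(\phi-2)>1$ by a wide margin. This shows that the conditions (\ref{boot}) never fail. It also shows that $s_C$ stays bounded, since $\phi_C\ge\Delta$.

\medskip
\emph{Existence of the cone.} Either $\phi_C$ reaches $\Delta$, or $C$ ends earlier, at some $u=U$. To examine the second possibility, note that on $C$
\[
\frac{dr}{F}=\frac{\Omega^2du}{4r_v}\le\frac{3\,d\tau}{2rV}.
\]
For $s_C\le22L$ we have $V\ge2.16H_0^2$, and Eq.~(\ref{cone}) gives $\int e^{-s}d\tau\le33L+8$ after an integration by parts. Afterwards $V\ge3H_0^2/\Phi^2$ and $d\tau\le8\,ds$, and this range contributes at most $4A^{-20}/(H_0^2R)$. Altogether,
\begin{equation}
I\equiv\int_C\frac{\Omega^2du}{4r_v}<\frac{25L}{H_0^2R}=\frac{\Delta}{8H_0^2R}.\label{I}
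\end{equation}
By Eq.~(\ref{ray}), in the whole past of $C$ we have $r_v>0$, and $\Omega^2/r_v$ does not decrease with $v$. In that region $r\le\sup r_C$ and $\iint\Omega^2du\,dv\le4I\sup r_C$, so its volume is finite.

We now use Kommemi's generalized extension principle \cite{kommemi}, which applies to any spherically symmetric Einstein--Klein--Gordon development. Suppose that a closed null rectangle, with its future vertex removed, lies in the development and has finite volume. Suppose also that $r$ is bounded above and away from zero on it. Then the vertex lies in the development too.

If the outgoing ray $u=U$ started at a point of $\Sigma$ or at a regular point of the centre, it would have a first missing point, with $v\le v_2$. A small rectangle with that vertex would satisfy all these hypotheses, the lower bound on $r$ coming from $r_v\ge0$. This is a contradiction. Hence $C$ can end only if the centre itself ends at $u=U$.

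In that case every outgoing ray from $\Sigma$ or from the centre reaches $C$. The one-form $\Omega^2|du|/4r_v$ equals $d\ell/(r\theta_+)$ on $\Sigma$. At the centre, where $\Omega=2r_v$, it equals half the element of proper time. Its monotonicity in $v$ then gives
\begin{equation}
\int_\Sigma\frac{d\ell}{r\theta_+}+\frac T2\le I,\label{T}
\end{equation}
where $T$ is the total proper time of the central geodesic.

\medskip
\emph{The inflating observer.} Suppose that $\phi_C$ reaches $\Delta$. Through that point of $C$, draw the timelike curve orthogonal to the surfaces of constant $r$. It has $\alpha=1/2$, and along it
\[
\frac{d\sigma}{d\ln r}=\frac{(s_u)_C}{2s_u}-1 .
\]
This equals $-1/2$ at $\sigma=0$. By Eq.~(\ref{tau}) it is at least $e^{0.98}/2-1>0$ at $\sigma=1$. Traced to the past, the curve therefore stays in $0\le\sigma\le1$ back to $s_C=22L$, where Eq.~(\ref{early}) applies.

By Eq.~(\ref{roll}), the quantity $\phi^2/4-5\phi$ decreases by less than one in each e-fold. The number $N$ of e-folds along the curve thus satisfies
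\[
N+1\ge\tfrac14\left[(\Phi-\tfrac34\Delta)^2-\Delta^2\right]-5\Phi .
\]
Since $\Phi\ge5\Delta$ and $\Delta>1800$, this implies $N\ge\Phi(\Phi-2\Delta)/4$.

Let $H_\perp$ and $H_\parallel$ be the tangential and radial expansion rates of the surfaces of constant $r$, and let $\rho$ be the energy density on them. We have $H_\perp=\sqrt F/r$. With $W=(P-\gamma)^2+(Q-\gamma)^2$, the definition of $x$, the energy-momentum tensor and the Hamiltonian constraint give, respectively,
\[
H_\perp^2=x\Big(V-\frac1{r^2}\Big),\qquad \rho-V=\frac{H_\perp^2W}{4},\qquad \frac{H_\parallel}{H_\perp}=\frac{1-x}{2x}+\frac W8 .
\]
By Eqs.~(\ref{slow}) and (\ref{Qint}), $|9x-3-\gamma^2/2|\le4\gamma^4$, and the mean of $|W-2\gamma^2|$ over an e-fold is at most $15\bar\gamma^3$. The means of the three quantities
\begin{equation}
\left|\frac{H_\perp}{H(\phi)}-1\right|,\qquad \frac{\rho-V}{V},\qquad \left|\frac{H_\parallel}{H_\perp}-1\right|\label{three}
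\end{equation}
are therefore at most $0.4/\phi^2$, $0.7/\phi^2$ and $20/\phi^3$. We have proved the following result.

\medskip
\noindent{\bf Theorem.} \emph{Under assumptions (i)--(iii), one of the following holds in the domain of dependence of $\Sigma$.}

\emph{(a) There is a timelike curve, orthogonal to spacelike surfaces of constant $r$, along which $r$ grows by a factor $e^N$, with}
\[
N\ge\tfrac14\,\Phi\,(\Phi-2\Delta).
\]
\emph{Along it the field rolls from within $\Delta$ of $\Phi$ down to $\Delta$. In each e-fold the field changes by $-2/\phi$, up to an error $16/\phi^2$, and the mean of each quantity in (\ref{three}) is less than $1/\phi^2$.}

\emph{(b) There is a naked singularity at the centre. That is, the central geodesic ends after a proper time less than $\Delta/(4H_0^2R)$, and every outgoing light ray from it reaches $C$, at a radius at least $R$.}

\emph{Case (a) holds whenever}
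\begin{equation}
\int_\Sigma\frac{d\ell}{r\theta_+}\ge\frac{\Delta}{8H_0^2R}.\label{optical}
\end{equation}

\medskip
The threshold of one horizon cannot be lowered. Take a ball with $1/2\le H_0R<1$ in the flat Friedmann model with $\phi=\Phi$ and $\partial_n\phi=0$. It satisfies (i), and (ii) with $B=10$. But $\theta_-<0$ on it, so Eq.~(\ref{ray}) gives $r_u<0$ throughout its domain of dependence. No sphere there ever grows beyond $R$, and neither (a) nor (b) holds.

A loss of field of order $\ln B$ is also unavoidable. Start the same model with $\partial_n\phi=-BH_0$. After $n$ e-folds $\rho\ge\rho_0e^{-6n}$, and $|d\phi/dn|\ge\sqrt3$ as long as $\rho\ge2V$. The field therefore drops by at least $(\ln B)/\sqrt3-1$ before inflation can begin.

We close with two applications to the data (\ref{flat}), both with $\Phi=10^5$. For this value the bound of Ref.~\cite{perez} is about $7\times10^4$ horizons.

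First, take any profile with $\phi(R)=\Phi$, $|\phi-\Phi|\le1$ and $|\partial_r\phi|\le10H_0$. Its gradient energy may reach $16V$. Here $a\le4.3H_0$, we may take $B=20$, and $\Delta<2902$. The theorem applies for $R\ge1.03/H_0$. The integral in Eq.~(\ref{optical}) is at least $\ln(1+4.3H_0R)/(8.6H_0)$, so for $R\ge420/H_0$ inflation occurs with no alternative.

Second, take the Gaussian $\phi=\phi_*\exp(-r^2/r_*^2)$, and choose $R=r_*/\sqrt2$, so that $\Phi=\phi_*/\sqrt e$. We may take $B=2\Phi$, and the size condition (\ref{size}) becomes
\[
r_*H(\phi_*)\ge\frac{\sqrt{2e}}{1-\Delta/\Phi},
\]
which holds for $r_*H(\phi_*)\ge2.45$. Near this threshold the gradient energy at $S$ exceeds the potential by a factor of order $\Phi^2$. The number is comparable to the one found in Ref.~\cite{brady}, although those simulations use a much smaller amplitude and a different extrinsic curvature.

\section{Conclusion}

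For a massive free scalar field with spherical symmetry and a large field value, inflation requires neither a homogeneous region nor the initial dominance of the potential. Barring a naked singularity, it is enough that one sphere be slightly larger than the Hubble radius of its own field value, and that it enclose no outer trapped sphere. Gradients and kinetic energy near that sphere cost only a logarithmic amount of field, and those deeper inside do not enter the estimate. The threshold is $1+O(\ln(B\Phi)/\Phi)$ horizons, where the criterion of Refs.~\cite{calzetta,perez} grows linearly with $\Phi$. That criterion concerns the dominance of the potential at the centre on the initial slice, whereas the region that inflates need not contain the centre at all.

The result has three limitations. First, we have not optimized the constants, and the theorem requires $\Phi\ge10^4$. This includes the initial conditions of chaotic inflation, since for $m\approx6\times10^{-6}$ the potential reaches the Planck density at $\Phi\approx2\times10^5$. It does not include the value $\Phi\approx17$ at which the figure $11.83$ was evaluated. Second, we have excluded case (b) only under condition (\ref{optical}). For a massless field, Christodoulou showed that naked singularities occur but are unstable, in a class of solutions of low regularity \cite{christodoulou}; we have not used or proved such a statement for the massive field. Third, the analysis is classical and relies on spherical symmetry. Whether one horizon still suffices without symmetry remains open.

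\end{document}
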